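\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LT}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{$L^1$ solutions of doubly reflected BSDEs: the exact class of generators\\ for the generalized Mokobodzki condition}
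\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan proved that a BSDE with two continuous reflecting barriers has an $L^1$ solution if and only if a generalized Mokobodzki condition holds, provided that the generator is one-sided Osgood in $y$ and of sub-linear growth in $z$. We determine all continuous functions $g(y,z)$ for which this equivalence is true. They are characterized by two explicit inequalities, which involve no monotonicity in $y$ and allow up to quadratic growth in $z$. The same inequalities suffice for random generators, and are optimal among pointwise hypotheses on them. We also construct extremal solutions, prove uniqueness without sub-linear growth, and show that whenever the solution is unique the penalization schemes converge, each penalty term separately and in $\s^1$. An existence problem left open by Fan is answered in the negative.

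\medskip\noindent
\emph{Keywords:} Reflected backward stochastic differential equation; $L^1$ solution; Mokobodzki condition; Penalization. \quad \emph{MSC:} 60H10, 60H30.
\end{abstract}

\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng \cite{PP}. Equations with one reflecting barrier were introduced by El Karoui et al.\ \cite{EK}, and doubly reflected ones (DRBSDEs) by Cvitani\'c and Karatzas \cite{CK}. These papers treat Lipschitz generators and square integrable data. For merely integrable data, Briand et al.\ \cite{BDHPS} proved well-posedness under an additional growth bound of order $|z|^\alpha$, $\alpha<1$. A bound of this kind was kept in the reflected theory, see \cite{K12,K13,BY,KRS}.

When the generator $g$ has a general growth in $y$, a quasi-martingale $X$ between the barriers does not guarantee that the reflecting processes are integrable. Klimsiak \cite{K12,K13} added the requirement that $g(\cdot,X,0)$ be integrable, and showed for monotone generators that this generalized Mokobodzki condition, called (M) below, is necessary and sufficient. Fan \cite[Theorem 6.1]{Fan} extended this to generators which are one-sided Osgood in $y$, and uniformly continuous and of sub-linear growth in $z$. He also proved uniqueness and the convergence of three penalization schemes, and obtained extremal solutions under weaker continuity assumptions \cite[Theorems 6.3 and 6.4]{Fan}. In \cite[Remark 7.4]{Fan} he asked whether (M) remains sufficient when $y$ and $z$ are more strongly coupled, and whether, without uniqueness, some solution is a limit of solutions of BSDEs.

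Later progress on the growth in $z$ mainly concerns equations without reflection. Fan, Hu and Tang \cite{FHT1,FHT2} replaced $|z|^\alpha$ by logarithmically and iterated-logarithmically sub-linear functions. Bahlali \cite{Ba}, following \cite{BEO}, obtained existence for integrable data when $|g|\le f_t+\mu|y|+w(y)|z|^2$ with $w$ integrable. Essaky and Hassani \cite{EH} solved quadratic DRBSDEs in great generality, but in a class of solutions with no integrability. The classical Mokobodzki condition itself has recently been characterized in terms of the barriers in \cite{KR}.

In this paper we ask for which generators the equivalence between (M) and $L^1$ solvability is true. For a continuous function $g(y,z)$, on which nothing else is assumed, the answer is as follows. Condition (M) is sufficient for all data if and only if there are a constant $\mu$ and a function $w\in L^1(\R)$ such that
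\begin{equation}\label{i1}
\pm g(y,z)\le \mu\bigl(1+|x|+|y|+|g(x,0)|\bigr)+w(y)|z|^2\qquad\text{whenever }\pm(y-x)\ge0 .
\end{equation}
It is necessary and sufficient for all data if and only if, in addition,
\begin{equation}\label{i2}
|g(y,0)|\le \mu\bigl(1+|y|+|g(y,z)|\bigr)+w(y)|z|^2 .
\end{equation}
Thus the growth in $z$ cannot be judged separately from the dissipation in $y$. For $g=-|y|^{p-1}y+|z|^q$ with $p\ge1$, the equivalence holds exactly when $q<2p/(p+1)$, and in this range uniqueness holds for all data exactly when $q\le1$.

Several tools are borrowed. The change of variable which removes a term $w(y)|z|^2$ is used in \cite{BEO,Ba}, and for elliptic equations with measure data in \cite{Po}. Deriving stability from uniform convergence and total variation bounds follows \cite{BE}. Using subsolutions as barriers is the domination method of \cite{Ba}. In the uniqueness proof we first show that the difference of two solutions has a moment of order greater than one, as in \cite{BDHPS,F16}. Lemma \ref{l:sup} is an analogue for semimartingales of Krasnosel'skii's criterion for superposition operators \cite{Kr}. The exponent $2p/(p+1)$ is familiar from the Chipot--Weissler equation \cite{CW}.

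Section \ref{s2} fixes the setting. Section \ref{s3} contains an a priori estimate, a stability result and a comparison theorem. Section \ref{s4} proves existence (Theorem \ref{t:ex}), uniqueness (Theorem \ref{t:un}) and the convergence of penalization (Theorem \ref{t:pen}) for random generators. Section \ref{s5} proves that \eqref{i1} and \eqref{i2} are necessary (Theorem \ref{t:conv}). Section \ref{s6} gives examples and returns to Fan's questions.

\section{Notation, definitions, assumptions and lemmas}\label{s2}

\subsection{Notation}

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented natural filtration $(\F_t)$. Stopping times take values in $[0,T]$, and $\E_\tau:=\E[\,\cdot\,|\F_\tau]$. All processes are progressively measurable. We use the following spaces, where $p>0$.
\begin{itemize}
\item $\s^p$ consists of the continuous $Y$ with $\E\sup_t|Y_t|^p<\infty$, and $\M^p$ of the $\R^d$-valued $Z$ with $\E(\int_0^T|Z|^2\dd t)^{p/2}<\infty$. They carry their usual metrics.
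\item $\h$ (resp.\ $\h^1$) consists of the $f$ for which $\int_0^T|f_t|\dd t$ is a.s.\ finite (resp.\ integrable).
\item $\V^1$ consists of the continuous $V$ with integrable total variation $|V|_T$, and $\V^+$ of the continuous increasing processes starting from $0$. We put $\V^{+,1}:=\V^+\cap\V^1$.
\end{itemize}
A continuous semimartingale is written $X=X_0+C^X+\int_0^\cdot Z^X\cdot\dd B$ with $C^X$ of finite variation, and $\LT^a$ denotes its local time at $a$. Inequalities between differentials are inequalities between random measures on $[0,T]$. We let $\Q$ be the set of such $X$ of class (D) with $C^X\in\V^1$, and $\|X\|_\Q:=\E[|X_T|+|C^X|_T]$.

A \emph{weight} is a Borel function $w:\R\to[0,\infty]$ with $\|w\|_1:=\int w\,\dd y<\infty$; we agree that $\infty\cdot0=0$. Given a weight, put
\[
\Phi(y):=\int_0^y\exp\Bigl(2\int_{-\infty}^uw(r)\dd r\Bigr)\dd u,\qquad \kappa:=e^{2\|w\|_1}.
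\]
Then $\Phi$ is convex and $1\le\Phi'\le\kappa$. The It\^o--Tanaka and occupation formulas give
\begin{equation}\label{ito}
\dd C^{\Phi(X)}=\Phi'(X)\bigl(\dd C^X+w(X)|Z^X|^2\dd t\bigr).
\end{equation}

\subsection{Definitions}

A \emph{generator} is a real function $g(\omega,t,y,z)$, progressively measurable in $(\omega,t)$ and continuous in $(y,z)$, such that $g(\cdot,0,0)\in\h^1$ and $\sup_{|y|\le r}|g(\cdot,y,0)|\in\h$ for all $r$. The last two requirements are (H1)(ii) and (iii) of \cite{Fan}. \emph{Data} are quadruples $(\xi,V,L,U)$ with $\xi\in L^1(\F_T)$, $V\in\V^1$, $L$ continuous or identically $-\infty$, $U$ continuous or identically $+\infty$, $L\le U$ and $L_T\le\xi\le U_T$. Equations with one barrier or none are thus included.

\begin{dfn}
A \emph{relaxed solution} of DRBSDE$(\xi,g+\dd V,L,U)$ is a quadruple $(Y,Z,K,A)$ which belongs to $\s^\beta\times\M^\beta\times\V^{+,1}\times\V^{+,1}$ for all $\beta\in(0,1)$, such that $Y$ is of class (D),
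\[
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\dd s+\int_t^T\dd(V+K-A)_s-\int_t^TZ_s\cdot\dd B_s,\qquad t\in[0,T],
\]
$\dd K\perp\dd A$, $\dd K$ is carried by $\{Y\le L\}$, and $\dd A$ is carried by $\{Y\ge U\}$. It is an \emph{$L^1$ solution} if moreover $L\le Y\le U$. Minimality and maximality refer to the component $Y$.
\end{dfn}

This is the notion of $L^1$ solution in \cite{Fan}. We say that $(Y^n,Z^n,K^n,A^n)$ \emph{converges strongly} if it converges in $\s^\beta\times\M^\beta\times\s^1\times\s^1$ for all $\beta\in(0,1)$, and $Y^n$ converges a.s.\ uniformly on $[0,T]$.

\begin{dfn}
For $S\in\Q$ with $g(\cdot,S,Z^S)\in\h^1$, let $\dd R^S:=-\dd C^S-g(t,S,Z^S)\dd t-\dd V$. We call $S$ a \emph{subsolution} if $S_T\le\xi$, $S\le U$ and $\1_{\{S>L\}}\dd R^S\le0$. We call it a \emph{supersolution} if $S_T\ge\xi$, $S\ge L$ and $\1_{\{S<U\}}\dd R^S\ge0$.
\end{dfn}

The words ``by symmetry'' refer to the passage to $(-Y,-Z,A,K)$, with generator $-g(t,-y,-z)$ and data $(-\xi,-V,-U,-L)$.

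\subsection{Assumptions}

The generalized Mokobodzki condition, (H3)(ii) in \cite{Fan}, reads as follows.
\begin{itemize}
\item[(M)] There is $X\in\Q$ with $L\le X\le U$ and $g(\cdot,X,0)\in\h^1$.
\end{itemize}
The next assumptions are required to hold $\dd\p\times\dd t$-a.e., for all values of the other variables, with some nonnegative $f\in\h^1$, some $\mu\ge0$ and some weight $w$.
\begin{itemize}
\item[(G1)] $\pm g(t,y,z)\le f_t+\mu\bigl(|x|+|y|+|g(t,x,0)|\bigr)+w(y)|z|^2$ whenever $\pm(y-x)\ge0$.
\item[(G2)] $|g(t,y,0)|\le f_t+\mu\bigl(|y|+|g(t,y,z)|\bigr)+w(y)|z|^2$.
\item[(G3)] (i) $g(t,y,z)-g(t,y',z)\le\rho(y-y')$ for $y>y'$, where $\rho$ is concave, nondecreasing, vanishes exactly at $0$, and $\int_{0^+}\dd u/\rho(u)=\infty$.

(ii) $g$ is uniformly continuous in $z$, uniformly in $(\omega,t,y)$.

(iii) With $\Theta_t(y,z):=f_t+|y|+|g(t,y,0)|+w(y)|z|^2$ and some $\alpha\in(0,1)$, for $y>y'$,
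\[
g(t,y,z)-g(t,y',z')\le\mu\bigl(\Theta_t(y,z)+\Theta_t(y',z')\bigr)^\alpha+\mu(y-y')+w(y-y')|z-z'|^2 .
\]
\end{itemize}
Assumption (G3) serves only for uniqueness. Its parts (i) and (ii) are (H1)(i) and (H2)(i) of \cite{Fan}. Both $\rho$ and the modulus of continuity in (ii) grow at most linearly.

\begin{rmk}\label{r:crit}
Suppose that $g_0(t,y)-g_0(t,x)\le c(1+y-x)$ for $y\ge x$, and that for some $\theta\in[0,1)$,
\begin{equation}\label{crit}
|g(t,y,z)-g_0(t,y)|\le\theta|g_0(t,y)|+e_t(y,z),\qquad e_t(y,z):=f_t+\mu|y|+w(y)|z|^2 .
\end{equation}
Then (G1) and (G2) hold. Indeed, $(1-\theta)|g_0|-e\le|g|\le2|g_0|+e$, which gives (G2). Combined with $\pm g\le2g_0^\pm+e$, it also gives (G1).

For $\alpha\in(0,1)$ we have
\begin{equation}\label{young}
|z|^\alpha\le1+|y|+(1+|y|)^{1-2/\alpha}|z|^2,
\end{equation}
and the coefficient of $|z|^2$ is a weight. The generators in \cite[Theorems 6.1, 6.3 and 6.4]{Fan} satisfy $|g-g_0|\le f_t+\mu|y|+\lambda|z|^\alpha$ with a one-sided Osgood function $g_0$. Hence they satisfy (G1) and (G2). Theorem 6.1 there assumes (G3)(i), (G3)(ii) and
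\begin{equation}\label{H2}
|g(t,y,z)-g(t,y,0)|\le\gamma(f_t+|y|+|z|)^\alpha .
\end{equation}
Applying \eqref{young} with an exponent $\alpha'\in(\alpha,1)$ shows that (G3)(iii) then holds with exponent $\alpha/\alpha'$.
\end{rmk}

\subsection{Lemmas}

Our construction starts from the following special case of \cite[Theorem 6.1 and Corollary 3.7]{Fan}.

\begin{lem}\label{l:base}
If some $X\in\Q$ lies between $L$ and $U$, then for each bounded generator $h$ which is uniformly Lipschitz in $(y,z)$, DRBSDE$(\xi,h+\dd V,L,U)$ has a unique $L^1$ solution. Its first component is nondecreasing in $h$.
\end{lem}

\begin{lem}\label{l:Q}
\begin{itemize}
\item[(i)] If $X\in\Q$, then $(X,Z^X)\in\s^\beta\times\M^\beta$ for $\beta\in(0,1)$, and for every weight $v$ we have $\E\int_0^Tv(X)|Z^X|^2\dd t\le2\|v\|_1\|X\|_\Q$.
\item[(ii)] If $X$ is a continuous semimartingale of class (D) and $\dd C^X\ge-\dd\Lambda$ with $\Lambda\in\V^{+,1}$, then $X\in\Q$ and $\|X\|_\Q\le|X_0|+2\E[|X_T|+\Lambda_T]$.
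\item[(iii)] If $X\in\Q$ and $\varphi$ is convex or concave, $k$-Lipschitz, with $\varphi(0)=0$, then $\varphi(X)\in\Q$ and $\|\varphi(X)\|_\Q\le3k\|X\|_\Q$. In particular $\Q$ is a lattice.
\end{itemize}
\end{lem}

\begin{proof}
(i) The local martingale part of $X$ is of class (D), so the first claim follows from Doob's weak inequality and the Burkholder--Davis--Gundy (BDG) inequality. Tanaka's formula and localization give $\E\LT^a_T\le\E[|X_T-X_0|+|C^X|_T]\le2\|X\|_\Q$. Now use the occupation formula.

(ii) Localize and take expectations in $|C^X|\le C^X+2\Lambda$.

(iii) For convex $\varphi$ we have $\dd C^{\varphi(X)}\ge-k\,\dd|C^X|$. Apply (ii), noting that $|X_0|\le\|X\|_\Q$.
\end{proof}

\begin{lem}\label{l:T}
Let $D$ be a continuous semimartingale and $K,A,\Lambda\in\V^+$.
\begin{itemize}
\item[(i)] We have $\dd C^{D^+}\ge\1_{\{D>0\}}\dd C^D+\1_{\{D=0\}}(\dd C^D)^+$, and $Z^D=0$ a.e.\ on $\{D=0\}$. In particular $\1_{\{D=0\}}\dd C^D\ge0$ if $D\ge0$.
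\item[(ii)] Let $\dd K\perp\dd A$ be carried by $\{D\le0\}$ and $\{D\ge0\}$ respectively. If $\dd C^D\ge\theta(\dd A-\dd K)-\dd\Lambda$ on $\{D\ge0\}$ for a bounded process $\theta\ge1$, then $\dd C^{D^+}\ge\dd A-\dd\Lambda$.
\item[(iii)] If $D\ge0$ is of class (D), $\E\Lambda_T<\infty$ and $\dd C^D\ge\dd A-\dd\Lambda-cD\,\dd t$ with $c\ge0$, then $D_\tau+\E_\tau[A_T-A_\tau]\le e^{cT}\E_\tau[D_T+\Lambda_T]$ for all stopping times $\tau$.
\end{itemize}
\end{lem}

\begin{proof}
Tanaka's formula for $D$ and for $-D$ shows that $\dd C^{D^+}$ dominates both $\1_{\{D>0\}}\dd C^D$ and $\1_{\{D\ge0\}}\dd C^D$. With the occupation formula this gives (i). Part (ii) follows because $\dd K=0$ on $\{D>0\}$ and $(\dd A-\dd K)^+=\dd A$. For (iii), note that $e^{ct}D_t+\int_0^te^{cs}\dd(\Lambda-A)_s$ is a local submartingale, and localize.
\end{proof}

\section{A priori estimate, stability and comparison theorem}\label{s3}

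\subsection{A priori estimate}

Fix data, a process $X\in\Q$ with $L\le X\le U$, a nonnegative $F\in\h^1$, a constant $\mu\ge0$, a weight $w$, and nonnegative processes $\eta(r)\in\h$, $r\in\mathbb N$. In the first two subsections we consider generators $h$ with
\begin{align}
\pm h(t,y,z)&\le F_t+\mu|y-X_t|+w(y)|z|^2&&\text{whenever }\pm(y-X_t)\ge0,\label{X1}\\
|h(t,y,z)|&\le\eta_t(r)+w(y)|z|^2&&\text{whenever }|y|\le r.\label{X2}
\end{align}

\begin{pro}\label{p:ap}
There are a constant $c$ and a martingale $(\Xi_t)_{t\le T}$ such that, for every $h$ satisfying \eqref{X1}, every relaxed solution of DRBSDE$(\xi,h+\dd V,L,U)$ and every stopping time $\tau$,
\begin{equation}\label{ap}
|Y_\tau|+\E_\tau[K_T-K_\tau+A_T-A_\tau]\le\Xi_\tau,\qquad\|Y\|_\Q+\E\int_0^T|h(t,Y,Z)|\dd t\le c .
\end{equation}
The variables $K_T+A_T$ so obtained form a uniformly integrable family.
\end{pro}

\begin{proof}
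Let $D:=\Phi(Y)-\Phi(X)$ and $\Lambda:=\kappa\int_0^\cdot F\dd t+\kappa|V|+|C^{\Phi(X)}|$. By Lemma \ref{l:Q}, $\Lambda\in\V^{+,1}$. By \eqref{ito} and \eqref{X1},
\[
\dd C^D\ge\Phi'(Y)(\dd A-\dd K)-\dd\Lambda-\kappa\mu D^+\dd t\qquad\text{on }\{D\ge0\}.
\]
Since $L\le X\le U$, Lemma \ref{l:T}(ii) applies and gives $\dd C^{D^+}\ge\dd A-\dd\Lambda-\kappa\mu D^+\dd t$. By Lemma \ref{l:T}(iii),
\[
D^+_\tau+\E_\tau[A_T-A_\tau]\le e^{\kappa\mu T}\E_\tau\bigl[\kappa|\xi-X_T|+\Lambda_T\bigr].
\]
We have $(Y-X)^+\le D^+$ and $|X_\tau|\le\E_\tau[|X_T|+|C^X|_T]$. Adding the symmetric bound proves the first inequality in \eqref{ap}.

Lemma \ref{l:Q}(ii) now bounds $\|D^+\|_\Q$, and Lemma \ref{l:Q}(iii) bounds the norm of $Y\vee X=\Phi^{-1}(\Phi(X)+D^+)$. By symmetry the norm of $Y\wedge X$ is bounded, hence so is that of $Y=Y\vee X+Y\wedge X-X$. The bound on $h$ follows from $h(t,Y,Z)\dd t=-\dd(C^Y+V+K-A)$.

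Finally let $P:=K+A$. Using \eqref{ap} at $\tau:=\inf\{t:P_t\ge r\}\wedge T$ gives $\E(P_T-r)^+\le\E[\Xi_T\1_{\{P_T\ge r\}}]$. Since $\p(P_T\ge r)\le\Xi_0/r$, uniform integrability follows.
\end{proof}

\subsection{Stability}

\begin{pro}\label{p:st}
Let generators $h_n$ satisfy \eqref{X1} and \eqref{X2} and converge to $h$ locally uniformly in $(y,z)$, $\dd\p\times\dd t$-a.e. Let $(Y^n,Z^n,K^n,A^n)$ be a relaxed solution of DRBSDE$(\xi,h_n+\dd V,L,U)$. Suppose that $(Y^n)$ is monotone or converges a.s.\ uniformly, and that its limit satisfies $L\le Y\le U$, $\dd\p\times\dd t$-a.e. Then the sequence converges strongly to an $L^1$ solution of DRBSDE$(\xi,h+\dd V,L,U)$.
\end{pro}

\begin{proof}
By \eqref{ap}, $|Y^n|\le\Xi$. Let $\gamma_n:=h_n(\cdot,Y^n,Z^n)$ and $\eta_t:=\eta_t(1+\lfloor\Xi_t\rfloor)$. Then $\eta\in\h$ and
\begin{equation}\label{gn}
|\gamma_n|\le\eta+w(Y^n)|Z^n|^2 .
\end{equation}

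\textbf{Step 1. Uniform convergence in the monotone case.} By Dini's theorem it suffices to prove that $Y$ is continuous. Since $\|Y^n\|_\Q\le c$, Doob's argument bounds the expected number of upcrossings of $[a,b]$ by $Y^n$ by $(c+|a|)/(b-a)$. By Fatou's lemma, $Y$ a.s.\ has left and right limits everywhere. It follows that $L_t\le Y_{t+}\le U_t$ for all $t<T$.

Let $\Lambda:=\int_0^\cdot\eta\,\dd t+|V|$ and $T_k:=\inf\{t:\Lambda_t+\Xi_t+|X_t|\ge k\}\wedge T$. Almost surely $T_k=T$ for large $k$. Let $\sigma\le\tau\le T_k$ be stopping times. Between $\sigma$ and $\inf\{t\ge\sigma:Y^n_t\le L_t\}\wedge\tau$ the process $K^n$ is constant, so $\Phi(Y^n)+\kappa\Lambda$ is a bounded submartingale there, by \eqref{ito} and \eqref{gn}. Letting $n\to\infty$ we obtain
\begin{equation}\label{osc}
\Phi(Y_\sigma)\le\E_\sigma\Bigl[\Phi\bigl(Y_\tau\vee\max_{[\sigma,\tau]}L\bigr)+\kappa(\Lambda_\tau-\Lambda_\sigma)\Bigr].
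\end{equation}
Take $\tau=(\sigma+1/j)\wedge T_k$ and let $j\to\infty$. On $\{\sigma<T_k\}$ we get $Y_\sigma\le Y_{\sigma+}\vee L_\sigma=Y_{\sigma+}$, and equality holds by symmetry. By the section theorem $Y$ is right-continuous, so $L\le Y\le U$ everywhere.

In the Brownian filtration every stopping time $\tau$ is predictable and $\F_{\tau-}=\F_\tau$. Letting $\sigma$ run through an announcing sequence in \eqref{osc} gives $Y_{\tau-}\le Y_\tau\vee L_\tau=Y_\tau$ for $0<\tau\le T_k$. By symmetry and the section theorem, $Y$ is continuous.

\textbf{Step 2. Convergence of $Z^n$.} Since $\Xi\in\s^\beta$, we have $Y^n\to Y$ in $\s^\beta$ for $\beta\in(0,1)$. Let $\Delta:=\sup_t|Y^n_t-Y^m_t|$. It\^o's formula for $(Y^n-Y^m)^2$ and the BDG inequality give
\[
\E\Bigl(\int_0^T|Z^n-Z^m|^2\dd t\Bigr)^{\beta/2}\le c_\beta\,\E\Bigl[\Delta^\beta+\Delta^{\beta/2}\bigl(|C^{Y^n}|_T+|C^{Y^m}|_T\bigr)^{\beta/2}\Bigr].
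\]
The right side tends to $0$ by the Cauchy--Schwarz inequality and \eqref{ap}. Hence $Z^n$ converges in each $\M^\beta$ to some $Z$.

\textbf{Step 3. Convergence of the generators.} Let $\gamma:=h(\cdot,Y,Z)$. We claim that $\int_0^T|\gamma_n-\gamma|\dd t\to0$ in probability. Passing to subsequences, we may assume that $Z^n\to Z$ a.e.\ and a.s.\ in $L^2(0,T)$. Then $\gamma_n\to\gamma$ a.e.

Let $\gamma_n^j$ be $\gamma_n$ truncated at $\pm(\eta+j|Z^n|^2)$, and let $\gamma^j$ be $\gamma$ truncated at $\pm(\eta+j|Z|^2)$. For fixed $j$, Vitali's theorem gives $\gamma^j_n\to\gamma^j$ in $L^1(0,T)$ a.s. By \eqref{gn} and Lemma \ref{l:Q}(i),
\[
\E\int_0^T|\gamma_n-\gamma_n^j|\dd t\le2c\,\|w\1_{\{w>j\}}\|_1 .
\]
By Fatou's lemma the same bound holds for $\gamma-\gamma^j$. It tends to $0$ as $j\to\infty$, which proves the claim.

\textbf{Step 4. The reflecting processes.} By Steps 1--3, $K^n-A^n$ converges uniformly in probability to a continuous process $R$, and $R\in\V^1$ by Fatou's lemma. Let $R=K-A$ be its Jordan decomposition. On a compact time interval where $Y>L$, the process $K^n$ is constant for large $n$, so $R$ is nonincreasing. Thus $\dd K$ is carried by $\{Y=L\}$, and likewise $\dd A$ by $\{Y=U\}$. So $(Y,Z,K,A)$ is an $L^1$ solution.

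Let $D:=Y^n-Y$. Since $L\le Y\le U$, the measures $\dd K^n$ and $\dd A^n$ are carried by $\{D\le0\}$ and $\{D\ge0\}$. Also $\dd C^D\ge\dd A^n-\dd K^n-\dd A-|\gamma_n-\gamma|\dd t$. Lemma \ref{l:T}(ii) yields
\[
A^n_t\le A_t+\int_0^t|\gamma_n-\gamma|\dd s+D_t^+-\int_0^t\1_{\{D>0\}}(Z^n-Z)\cdot\dd B .
\]
Hence $(A^n_t-A_t)^+\to0$ in probability. On the other hand, over any partition of $[0,t]$, the sum of the negative parts of the increments of $K^n-A^n$ is at most $A^n_t$, while for $R$ these sums increase to $A_t$ along the dyadic partitions. Hence $(A^n_t-A_t)^-\to0$ in probability as well. As $A^n$ is increasing and $A$ is continuous, the convergence is uniform in $t$. By uniform integrability it holds in $\s^1$. By symmetry $K^n\to K$ in $\s^1$.
\end{proof}

\subsection{Comparison theorem}

\begin{pro}\label{p:cmp}
Under (G2) and (G3), every subsolution $S$ and every supersolution $S'$ satisfy $S\le S'$.
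\end{pro}

\begin{proof}
Let $D:=(S-S')^+$, so that $D_T=0$. On $\{D>0\}$ we have $S>L$ and $S'<U$. Hence
\[
\dd C^D\ge-\1_{\{D>0\}}\bigl(g(t,S,Z^S)-g(t,S',Z^{S'})\bigr)\dd t .
\]
By (G2) and Lemma \ref{l:Q}(i), the process $\bar\Theta:=\Theta(S,Z^S)+\Theta(S',Z^{S'})$ is in $\h^1$. By \eqref{ito} and (G3)(iii), $\dd C^{\Phi(D)}\ge-\kappa\mu(\bar\Theta^\alpha+\Phi(D))\dd t$. Lemma \ref{l:T}(iii) gives $D_t\le c\,\E_t\int_0^T\bar\Theta^\alpha\dd s$. By the inequalities of Jensen and Doob, $D\in\s^{1/\alpha}$.

By (G3)(i) and (ii), for each $\eps>0$ there is $c_\eps$ with $\dd C^D\ge-(\rho(D)+\eps+c_\eps|Z^D|)\dd t$. Girsanov's theorem removes the last term, and the density of the new measure $\p^\eps$ has all moments. Thus $\sup_tD_t$ is $\p^\eps$-integrable and
\[
D_t\le\E^\eps_t\int_t^T(\rho(D_s)+\eps)\dd s .
\]
Since $\rho$ grows at most linearly, Gronwall's lemma shows that $D$ is bounded. The function $u(t):=\sup_{s\ge t}\|D_s\|_\infty$ then satisfies $u(t)\le\eps T+\int_t^T\rho(u(s))\dd s$ for all $\eps$. Osgood's lemma gives $u=0$.
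\end{proof}

\section{Existence, uniqueness and penalization for $L^1$ solutions}\label{s4}

Throughout this section the data are fixed, and solutions are $L^1$ solutions of DRBSDE$(\xi,g+\dd V,L,U)$ unless stated otherwise.

\begin{thm}\label{t:ex}
\begin{itemize}
\item[(i)] Under (G1), condition (M) implies that a solution exists.
\item[(ii)] Under (G1) and (G2), a solution exists if and only if (M) holds. In that case there are a maximal solution $\overline Y$, which lies above every subsolution, and a minimal solution $\underline Y$, which lies below every supersolution.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $X$ be given by (M). Taking $x=X_t$ and $x=y$ in (G1) shows that $g$ satisfies \eqref{X1} and \eqref{X2}, with $F:=f+2\mu|X|+\mu|g(\cdot,X,0)|$. So do the generators $g_{n,m}:=(g\wedge n)\vee(-m)$, with the same parameters. The generators
\[
g_{n,m,k}(t,y,z):=\inf_{y',z'}\bigl\{g_{n,m}(t,y',z')+k|y-y'|+k|z-z'|\bigr\}
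\]
are Lipschitz and bounded by $n\vee m$, and they increase to $g_{n,m}$ locally uniformly as $k\to\infty$. Lemma \ref{l:base} provides corresponding solutions $Y^{n,m,k}$, nondecreasing in $n,k$ and nonincreasing in $m$. Now apply Proposition \ref{p:st} three times: as $k\to\infty$ (with $F=\eta(r)=n\vee m$), then as $n\to\infty$, and then as $m\to\infty$.

(ii) Let $(Y,Z,K,A)$ be a solution. Regard $(Y,Z)$ as a solution without barriers, with $V+K-A$ in place of $V$. Proposition \ref{p:ap} with $X=0$ gives $Y\in\Q$ and $g(\cdot,Y,Z)\in\h^1$. In particular $Y$ is both a subsolution and a supersolution. By (G2) and Lemma \ref{l:Q}(i), every subsolution $S$ satisfies $g(\cdot,S,0)\in\h^1$. Thus (M) holds with $X=Y$.

Now assume (M). We show that any two subsolutions $S^1,S^2$ lie below some solution. The barriers $L':=L\vee S^1\vee S^2$ and $U$ satisfy (M) with the process $X\vee S^1\vee S^2$. By (i) there is a solution $(Y,Z,K,A)$ for these barriers. Lemma \ref{l:T}(i), applied to $Y-S^i\ge0$, shows that on $\{Y=S^i\}$ the two generator terms agree a.e., and that $\dd K-\dd A\le\dd R^{S^i}$ there. Since $\dd K\perp\dd A$, it follows that $\dd K=0$ on $\{Y=S^i>L\}$. So $\dd K$ is carried by $\{Y=L\}$, and $Y$ is a solution for the barriers $L,U$.

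By \eqref{ap}, $I(Y):=\E\int_0^TY_t\dd t$ is bounded on the set of solutions. By the preceding paragraph its supremum is approached along an increasing sequence, whose limit $\overline Y$ is a solution by Proposition \ref{p:st}. If $S$ is a subsolution, there is a solution $Y\ge\overline Y\vee S$. Since $I(Y)\le I(\overline Y)$, we get $\overline Y=Y\ge S$. The minimal solution is obtained by symmetry.
\end{proof}

\begin{thm}\label{t:un}
Under (G1)--(G3), a solution exists if and only if (M) holds, and it is unique.
\end{thm}

\begin{proof}
Existence is Theorem \ref{t:ex}. By Proposition \ref{p:cmp}, $Y$ is unique. It determines $Z$ and $K-A$, and then $K$ and $A$ because $\dd K\perp\dd A$.
\end{proof}

For dissipative generators, the sub-linear growth assumption \eqref{H2} can therefore be deleted from Fan's theorem.

\begin{cor}\label{c:dis}
Let $g$ satisfy (G3)(i), (G3)(ii) and one of the following conditions:
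\begin{itemize}
\item[(a)] ${\rm sgn}(y)g(t,y,0)\le f_t-c|y|^p$ with $f\in\h^1$, $c>0$ and $p>1$;
\item[(b)] $g(t,y,z)-g(t,y',z)\le c-\vartheta(y-y')$ for $y>y'$, where $\vartheta>0$ and $\int_0^\infty\dd u/\vartheta(u)<\infty$.
\end{itemize}
Then (G1)--(G3) hold.
\end{cor}

\begin{proof}
Choose $k$ with $|g(t,y,z)-g(t,y,z')|\le k(1+|z-z'|)$. In case (a) put $\vartheta(u):=c(1+u^p)$. In both cases $\vartheta(|y|)\le|g(t,y,0)|+f'_t$ for some $f'\in\h^1$. The inequality
\[
k|z|\le\tfrac12\vartheta(u)+\frac{k^2}{2\vartheta(u)}|z|^2
\]
with $u=|y|$ gives \eqref{crit} for $g_0=g(\cdot,\cdot,0)$ and $\theta=1/2$. In case (b), the same inequality with $u=y-y'$, and $z-z'$ in place of $z$, gives (G3)(iii). In case (a), fix $r\in(1,p)$ and enlarge $f$ and $w$ so that $(1+|y|)^p\le c'\Theta_t(y,z)$ and $w(y)\ge(1+|y|)^{-r}$. Then $1+|z|\le c''\Theta_t(y,z)^{(p+r)/(2p)}$, and (G3)(iii) follows.
\end{proof}

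We turn to penalization. For finite $n,m$, let $P(n,m)$ be the BSDE obtained by removing both barriers and putting
\[
K:=n\int_0^\cdot(Y-L)^-\dd t,\qquad A:=m\int_0^\cdot(Y-U)^+\dd t .
\]
For $n=\infty$ (resp.\ $m=\infty$) we keep the reflection at $L$ (resp.\ at $U$) instead of the penalty. The three schemes of \cite[Theorem 6.1]{Fan} are $P(n,\infty)$, $P(\infty,n)$ and $P(n,n)$.

\begin{thm}\label{t:pen}
Assume (G1), (G2) and (M). Each $P(n,m)$ has a minimal $L^1$ solution $\underline Y^{n,m}$ and a maximal one $\overline Y^{n,m}$, and the following hold.
\begin{itemize}
\item[(i)] The minimal solutions of $P(n,\infty)$ converge strongly to the minimal solution, and the maximal solutions of $P(\infty,m)$ converge strongly to the maximal solution.
\item[(ii)] If the solution is unique, for instance under (G3), then for any $n_k,m_k\to\infty$ in $\mathbb N\cup\{\infty\}$, any $L^1$ solutions of $P(n_k,m_k)$ converge strongly to it.
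\item[(iii)] In all cases there are finite $m_n$ such that the maximal solutions of the BSDEs $P(n,m_n)$ converge strongly to a solution.
\end{itemize}
\end{thm}

\begin{proof}
The penalties are bounded by a multiple of $|y|+|X_t|$, so adding them to $g$ preserves (G1), (G2) and (M). Hence Theorem \ref{t:ex} applies to $P(n,m)$. Every $L^1$ solution of $P(n,m)$ is a relaxed solution of the original equation.

If $m$ is finite and $m'\ge m$, every $L^1$ solution of $P(n,m')$ is a subsolution of $P(\infty,m)$, and so lies below $\overline Y^{\infty,m}$. In particular $\overline Y^{\infty,m}$ decreases in $m$ and dominates $\overline Y$. By \eqref{ap}, $m\,\E\int_0^T(\overline Y^{\infty,m}-U)^+\dd t\le\Xi_0$, so the limit lies between the barriers a.e. By Proposition \ref{p:st} the convergence is strong and the limit is a solution, necessarily $\overline Y$. With symmetry this proves (i).

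In (ii), for each $j$ the chosen solutions lie between $\underline Y^{j,\infty}$ and $\overline Y^{\infty,j}$ when $k$ is large. By (i) they converge a.s.\ uniformly, and Proposition \ref{p:st} applies.

For (iii), comparison with subsolutions shows that $\overline Y^{n,m}$ is nondecreasing in $n$ and nonincreasing in $m$. Fix $n$ and apply Proposition \ref{p:st} as above, with generator $g+n(y-L)^-$ and barriers $-\infty,U$. As $m\to\infty$, $\overline Y^{n,m}$ converges strongly to an $L^1$ solution $Y^n$ of $P(n,\infty)$. In the same way the increasing sequence $Y^n$ converges strongly to a solution $Y$. Choose $m_n$ with $\p(\sup_t|\overline Y_t^{n,m_n}-Y_t^n|>2^{-n})\le2^{-n}$. Then $\overline Y^{n,m_n}\to Y$ a.s.\ uniformly, and Proposition \ref{p:st} applies once more.
\end{proof}

\section{Necessity of the assumptions on the generator}\label{s5}

Let $\G$ be a nonempty set of continuous functions $h:\R\times\R^d\to\R$ such that $\sup_{h\in\G}|h(y,0)|$ is locally bounded in $y$. A generator $g$ is a \emph{$\G$-generator} if $g_t:=g(\omega,t,\cdot,\cdot)\in\G$ for all $(\omega,t)$. We say that $\G$ satisfies (G1), or (G2), if all its members do so with the same $\mu$, the same $w$ and the same constant $f$.

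\begin{thm}\label{t:conv}
\begin{itemize}
\item[(i)] Condition (M) implies the existence of an $L^1$ solution, for every $\G$-generator and all data, if and only if $\G$ satisfies (G1).
\item[(ii)] Condition (M) is equivalent to the existence of an $L^1$ solution, for every $\G$-generator and all data, if and only if $\G$ satisfies (G1) and (G2).
\end{itemize}
\end{thm}

When $\G$ consists of one function, this is the characterization by \eqref{i1} and \eqref{i2}. The ``if'' parts are contained in Theorem \ref{t:ex}. For the converse we need three lemmas.

\subsection{Three constructions}

Fix $h_0\in\G$. We consider families $a=(a_h)_{h\in\G}$ and $b=(b_h)_{h\in\G}$ of nonnegative continuous functions of $(y,z)$ such that
\begin{equation}\label{ab}
b_h\ge1+|y|\quad\text{for all }h,\qquad b_{h_0}\le\chi(y)+w_0(y)|z|^2,
\end{equation}
with $\chi$ locally bounded and $w_0$ a weight. Put $c_0:=\|w_0\|_1+1$. We write $a\prec b$ on an interval $J$ if there are a constant $c$ and a weight $w$ with $a_h\le c\,b_h+w(y)|z|^2$ on $J\times\R^d$ for all $h\in\G$.

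\begin{lem}\label{l:prof}
Let $x_0\ge0$ and $a\not\prec b$ on $[x_0,\infty)$. Given $\ell>0$ and $\eps\in(0,1)$, there are $N>2x_0+1$, a Lipschitz function $\zeta:[-1,N]\to\R^d\setminus\{0\}$ and a step function $y\mapsto h^y\in\G$ such that
\begin{equation}\label{prof}
\int_{x_0}^{N/2}\tilde a\,\dd\nu\ge\ell,\qquad\int_{-1}^N(1+|y|)\dd\nu\le\eps,\qquad\int_{-1}^N\tilde b\,\dd\nu\le c_0 .
\end{equation}
Here $\dd\nu:=|\zeta(y)|^{-2}\dd y$, $\tilde a(y):=a_{h^y}(y,\zeta(y))$ and $\tilde b(y):=b_{h^y}(y,\zeta(y))$.
\end{lem}

\begin{proof}
Let $c:=2\ell/\eps$, fix a unit vector $e$, and put
\[
w_\pm(y):=\sup\bigl\{|z|^{-2}(a_h-c\,b_h)^+(y,z):\ h\in\G,\ \pm z\cdot e>0\bigr\}.
\]
Suppose that both functions are integrable on $[x_0,\infty)$. By continuity in $z$, the inequality $a_h\le c\,b_h+(w_+\vee w_-)|z|^2$ holds for all $z$ at every $y$ where $w_\pm$ are finite. At the other $y\ge x_0$ it is trivial for $z\ne0$, and follows for $z=0$ by continuity in $y$. This contradicts the hypothesis. Changing the sign of $e$ if necessary, we may assume $\int_{x_0}^\infty w_+\dd y=\infty$.

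A supremum of continuous functions of $y$ is the supremum of countably many of them. So the maximum of finitely many has integral greater than $\ell$ over $[x_0,N/2]$ for some large $N$. By uniform continuity, we find finitely many disjoint closed intervals $I_j\subset(x_0,N/2)$ and pairs $(h_j,z_j)$ with $z_j\cdot e>0$, such that $a_{h_j}>c\,b_{h_j}$ on $I_j\times\{z_j\}$ and
\[
\sum_j\int_{I_j}a_{h_j}(y,z_j)|z_j|^{-2}\dd y>\ell .
\]
Shrink the intervals until this sum equals $\ell$. Set $(h^y,\zeta(y)):=(h_j,z_j)$ on $I_j$ and $(h^y,\zeta(y)):=(h_0,re)$ elsewhere.

The $I_j$ contribute at most $\ell/c=\eps/2$ to each of the last two integrals in \eqref{prof}. Their complement contributes $O(r^{-2})$ to the second and at most $\|w_0\|_1+O(r^{-2})$ to the third. Fix $r$ so large that both inequalities are strict. Finally, interpolate $\zeta$ linearly on short intervals just outside the $I_j$. Its values stay in a fixed compact subset of $\{z\cdot e>0\}$, so the integrals change arbitrarily little.
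\end{proof}

Below, $(E_k)_{k\ge1}$ is a partition of $\Omega$ into events of $\F_{T/2}$ with $\p(E_k)=2^{-k}$. We also use that a nonnegative continuous martingale started at $x$ has $\E\LT^y_\tau\le2x$ for all $y$, by Tanaka's formula.

\begin{lem}\label{l:sup}
If $a\not\prec b$ on $[0,\infty)$, there are a $\G$-generator $g$ and $X\in\Q$, with $X\ge-1$ and $X_T=0$, such that
\[
\E\int_0^Tb_{g_t}(X_t,Z^X_t)\dd t<\infty=\E\int_0^Ta_{g_t}(X_t,Z^X_t)\dd t .
\]
\end{lem}

\begin{proof}
Fix $k$ and apply Lemma \ref{l:prof} with $x_0=0$, $\ell=4^k$ and $\eps\le T/16$. Let $X=0$ on $[0,T/2]$. Afterwards solve $\dd X=\zeta(X)\cdot\dd B$ up to $\tau:=\inf\{t:X_t\in\{-1,N\}\}\wedge T$. Since $1+X$ is a nonnegative martingale started at $1$, we have $\E\LT^y_\tau\le2$. The occupation formula gives
\[
\E\int_{T/2}^\tau(1+X)\dd t\le2\eps,\qquad\E\int_{T/2}^\tau\tilde b(X)\dd t\le2c_0 .
\]
So there is $t_1\in(T/2,3T/4)$ with $\E[(1+X_{t_1})\1_{\{\tau>t_1\}}]\le8\eps/T\le1/2$. Let $\sigma:=\tau\wedge t_1$. From $\E[1+X_\sigma]=1$ we get $(N+1)\p(X_\sigma=N)\ge1/2$. For $0\le y\le N/2$ it follows that
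\[
\E\LT^y_\sigma=2\E(X_\sigma-y)^+\ge N\,\p(X_\sigma=N)\ge1/4 .
\]
Hence $\E\int_{T/2}^\sigma\tilde a(X)\dd t\ge4^{k-1}$.

Redefine $X$ after $\sigma$: it moves linearly to $0$ during $[\sigma,\sigma+\delta]$ and stays there. Here $\delta\le T/4$ is chosen with $\delta\max_{[-1,N]}b_{h_0}(\cdot,0)\le1$. Put $g_t:=h^{X_t}$ on $(T/2,\sigma]$ and $g_t:=h_0$ otherwise. Then $\E|C^X|_T=\E|X_\sigma|\le2$, and the expected integral of $b$ is at most $2c_0+1+Tb_{h_0}(0,0)$.

This construction is independent of $\F_{T/2}$. Using the $k$th construction on $E_k$ gives the required pair. The resulting process is of class (D) because $X_t=-\E_t[C^X_T-C^X_t]$ and $\E|C^X|_T\le2$.
\end{proof}

\begin{lem}\label{l:force}
Let a generator $g$ satisfy
\begin{equation}\label{S}
g(t,y,z)\le\mu(1+|y|)+w(y)|z|^2\qquad\text{for }y\ge-1,
\end{equation}
and let $X\in\Q$ with $X\ge-1$ and $g(\cdot,X,Z^X)\notin\h^1$. Then there is $V\in\V^1$ for which DRBSDE$(X_T,g+\dd V,X,+\infty)$ has no $L^1$ solution.
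\end{lem}

\begin{proof}
Take $\dd V:=-\dd|C^{\Phi(X)}|-\mu(1+|X|)\dd t$, and suppose that $(Y,Z,K,0)$ is an $L^1$ solution. Let $D:=\Phi(Y)-\Phi(X)\ge0$. On $\{D>0\}$ we have $\dd K=0$, so \eqref{ito}, \eqref{S} and $\Phi'\ge1$ give $\dd C^D\ge-\kappa\mu D\,\dd t$. By Lemma \ref{l:T}(i) and (iii), $D=0$. Then $g(t,X,Z^X)\dd t=-\dd(C^X+V+K)$ has integrable variation, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:conv}}

Assume that (M) implies existence for every $\G$-generator and all data. Put $\psi_h(y):=1+|y|+|h(y,0)|$. The constants and weights in the claims below do not depend on $h\in\G$.

\medskip
\textbf{Step 1.} We show that
\begin{equation}\label{Ab}
|h(y,z)|\le c\,\psi_h(y)+w(y)|z|^2 .
\end{equation}
By symmetry it suffices to treat $y\ge0$. If the claim fails, apply Lemma \ref{l:sup} with $a_h=|h|$ and $b_h=\psi_h$. The data $(0,0,X,X)$ satisfy (M). An $L^1$ solution has $Y=X$, so $g(t,X,Z^X)\dd t=-\dd(C^X+K-A)$ has integrable variation. This is a contradiction.

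\medskip
\textbf{Step 2.} We show that $\G$ satisfies \eqref{S}. Let $a_h:=h^+$ and $b_h:=1+|y|+h^-$. Then \eqref{ab} holds by \eqref{Ab}, and \eqref{S} amounts to $a\prec b$ on $[-1,\infty)$. Suppose that this fails. By \eqref{Ab}, $a\prec b$ on bounded intervals, so $a\not\prec b$ on $[x_0,\infty)$ for every $x_0$.

\emph{A process which starts high and ends low in the mean.} Fix $k$, and apply Lemma \ref{l:prof} with $x_0:=4^k$ and with $\ell,\eps$ to be chosen. The function
\[
\beta_0(y):=\tilde a(y)\1_{[x_0,N/2]}(y)-(h^y)^-(y,\zeta(y))-1
\]
is bounded and piecewise continuous. Choose a Lipschitz function $\beta\le\beta_0$ with $\int_0^N(\beta_0-\beta)\dd\nu\le1$. Then $\beta(y)\le h^y(y,\zeta(y))-1$. Put $s(y):=\int_0^y\exp(2\int_0^u\beta\,\dd\nu)\dd u$ and $c_1:=e^{2c_0+2}$. By \eqref{prof},
\[
s(x_0)\le x_0,\qquad s'\ge1/c_1\ \text{ on }[0,N],\qquad s(N)\ge Ne^{2\ell}/(2c_1).
\]
Solve $\dd S=-\beta(S)\dd t+\zeta(S)\cdot\dd B$ with $S_{T/2}=x_0$, up to $\tau:=\inf\{t\ge T/2:S_t\in\{0,N\}\}\wedge T$. Then $s(S)$ is a nonnegative martingale, and its occupation formula gives
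\[
\E\int_{T/2}^\tau S\,\dd t\le2s(x_0)\int_0^N\frac{y}{s'(y)}\dd\nu\le2c_1x_0\eps .
\]
Choose $t_1\in(T/2,3T/4)$ with $\E[S_{t_1}\1_{\{\tau>t_1\}}]\le8c_1x_0\eps/T$, and let $\sigma:=\tau\wedge t_1$. Since $\p(S_\sigma=N)\le s(x_0)/s(N)$,
\[
\E S_\sigma\le2c_1x_0e^{-2\ell}+8c_1x_0\eps/T .
\]
We fix $\ell$ and $\eps$ so that the right side is at most $1$.

Let $S$ move linearly to $0$ during $[\sigma,\sigma+\delta]$, where $\delta\le T/4$. Put $g_t:=h^{S_t}$ on $(T/2,\sigma]$ and $g_t:=h_0$ otherwise, and
\[
\dd V^0:=\1_{(\sigma,\sigma+\delta]}\Bigl(S_\sigma/\delta+1+\max_{[0,N]}|h_0(\cdot,0)|\Bigr)\dd t .
\]
For small $\delta$ we have $\E V^0_T\le2$. On $J:=[T/2,\sigma+\delta]$ the processes $S$ and $H:=Z^S$ are bounded, and
\begin{equation}\label{strict}
\dd C^S\ge\bigl(1-g(t,S,H)\bigr)\dd t-\dd V^0 .
\end{equation}
With $w$ from \eqref{Ab}, let $v:=w\1_{\{w>j\}}$. By Lemma \ref{l:Q}(i) we can fix $j$ with $\E\int_Jv(S)|H|^2\dd t\le1$. Put $\dd V:=\dd V^0+\1_Jv(S)|H|^2\dd t$. Then $V\in\V^+$ and $\E V_T\le3$.

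Now use the $k$th construction on $E_k$. By independence this defines a $\G$-generator $g$ and a process $V\in\V^{+,1}$. The data $(0,V,0,+\infty)$ satisfy (M) with $X=0$, so there is an $L^1$ solution $(Y,Z,K,0)$, and $Y\ge0$. We shall prove that $Y_{T/2}\ge4^k$ on $E_k$. This contradicts $\E Y_{T/2}<\infty$.

\emph{Comparison of $Y$ with $S$.} We work on $E_k$ and on $J$. By \eqref{Ab} there is $c_2$ with $g\ge-c_2-w(y)|z|^2$ for $y\in[0,N]$. For such $y$, the function $\hat g:=g\vee(-c_2-j|z|^2)$ satisfies $g\le\hat g\le g+v(y)|z|^2$. Let $\Psi(y):=\int_0^y\exp(-2\int_{-\infty}^uv(r)\dd r)\dd u$ and $D:=\Psi(S)-\Psi(Y)$. On $\{D>0\}$ we have $0\le Y<S\le N$. There \eqref{strict} and the analogue of \eqref{ito} for $\Psi$ give
\[
\dd C^{\Psi(S)}\ge-\Psi'(S)\bigl((\hat g(t,S,H)-1)\dd t+\dd V\bigr),\qquad
\dd C^{\Psi(Y)}\le-\Psi'(Y)\bigl(\hat g(t,Y,Z)\dd t+\dd V\bigr).
\]
Since $\Psi'(Y)\ge\Psi'(S)$ and $\dd V\ge0$, we get $\dd C^D\ge-\Gamma\,\dd t$ on $\{D>0\}$, where
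\[
\Gamma:=\Psi'(S)\bigl(\hat g(t,S,H)-1\bigr)-\Psi'(Y)\hat g(t,Y,Z).
\]
Here $Z^D=\Psi'(S)H-\Psi'(Y)Z$, the function $\Psi'$ is continuous and bounded away from $0$, $H$ is bounded, and $\hat g_t$ ranges over finitely many continuous functions. By uniform continuity on compact sets, $\Gamma\le0$ when $D+|Z^D|^2$ is below a fixed positive number. By the lower bound on $\hat g$, we always have $\Gamma\le c_3(1+|Z^D|^2)$. Hence $\Gamma\le\lambda(D+|Z^D|^2)$ on $\{D>0\}$ for some constant $\lambda>0$.

The bounded process $G:=e^{2\lambda D^+}-1$ therefore satisfies $\dd C^G\ge-\lambda e^{2\lambda N}G\,\dd t$. It vanishes at $\sigma+\delta$, because $S_{\sigma+\delta}=0$. By Lemma \ref{l:T}(iii), $G_{T/2}=0$. This means $Y_{T/2}\ge4^k$, and Step 2 is complete.

\medskip
\textbf{Step 3.} We show that $\psi_h(y)\le c\,\psi_h(x)$ for $0\le y\le x$. Otherwise there are $h_k\in\G$ and $0\le y_k\le x_k$ with $\psi_{h_k}(y_k)\ge4^k\psi_{h_k}(x_k)$. Choose disjoint events $E_k'\in\F_{T/2}$ with $\p(E_k')=2^{-k}/\psi_{h_k}(x_k)$.

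On $E_k'$, after time $T/2$, let $g_t:=h_k$, let $X$ rise linearly from $0$ to $x_k$ in time $\delta_k$ and then stay constant, and let $L:=X\wedge y_k$. Here $\delta_k\le T/4$ and $\delta_k\max_{[0,x_k]}\psi_{h_k}\le1$. Elsewhere let $g_t:=h_0$ and $X:=L:=0$. Then $X,L\in\V^{+,1}$ and $g(\cdot,X,0)\in\h^1$, whereas $g(\cdot,L,0)\notin\h^1$. So the barriers $L,+\infty$ satisfy (M), and this contradicts Lemma \ref{l:force} applied to $L$.

\medskip
\textbf{Step 4.} We deduce (G1). Let $y\ge x$. If $y\ge0$, the required upper bound on $h(y,z)$ is \eqref{S}. If $x\le y<0$, then \eqref{Ab} and the symmetric version of Step 3 give $h(y,z)\le c'\psi_h(x)+w(y)|z|^2$. The case $y\le x$ is symmetric. This proves (i).

\medskip
\textbf{Step 5.} Assume in addition that existence implies (M). Let $a_h:=|h(y,0)|$ and $b_h:=1+|y|+|h(y,z)|$, so that \eqref{ab} holds by \eqref{Ab}. If $\G$ does not satisfy (G2), we may assume by symmetry that $a\not\prec b$ on $[0,\infty)$. Lemma \ref{l:sup} gives $g$ and $X$ with $g(\cdot,X,Z^X)\in\h^1$ and $g(\cdot,X,0)\notin\h^1$. For the data $(0,0,X,X)$, condition (M) fails. Yet $Y=X$ is an $L^1$ solution, with $K-A$ the Jordan decomposition of $-C^X-\int_0^\cdot g(t,X,Z^X)\dd t$. This contradiction proves (ii). \qed

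\medskip
Assumption (HH) of \cite{Fan} requires continuity in $y$ uniformly in $z$, and a bound $|g|\le f_t+\varphi_t(|y|)+\lambda|z|^\alpha$, where $\alpha\in(0,1)$, $f\in\h^1$, $\varphi_t$ is increasing with $\varphi_t(0)=0$, and $\varphi_\cdot(r)\in\h$. In this class, equations with one barrier already detect the failure of (G1).

\begin{cor}\label{c:one}
Let a function $g(y,z)$ satisfy (G3)(i) and (HH). Then (M) implies existence for all data with $L=-\infty$ or $U=+\infty$ if and only if (G1) holds.
\end{cor}

\begin{proof}
For $y\ge-1$ we have $g(y,z)\le g(-1,z)+\rho(y+1)$. So \eqref{S} holds by \eqref{young}, and likewise its symmetric version. Step 2 is therefore not needed. In Step 1, use Lemma \ref{l:force} instead of the data $(0,0,X,X)$. Steps 3 and 4 are unchanged.
\end{proof}

\section{Examples and remarks}\label{s6}

\begin{ex}[Fan's existence problem]
Item 9) of \cite[Remark 7.4]{Fan} asks whether (G3)(i), (HH) and (M) imply the existence of an $L^1$ solution, with one or with two barriers. The answer is no. The function $g(y,z)=-e^y\sin^2|z|$ is nonincreasing in $y$ and satisfies (HH). Since $g(y,0)=0$, inequality \eqref{Ab} fails for $y\ge0$ and $|z|=\pi/2$. Step 1 gives a counterexample with two finite barriers, and the proof of Corollary \ref{c:one} gives one with a lower barrier only. Symmetry gives one with an upper barrier only.
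\end{ex}

\begin{ex}[Power nonlinearities]\label{e:pow}
Let $p\ge1$, $r\ge0$, $q>0$, $\lambda\ne0$ and
\[
g(y,z)=-|y|^{p-1}y+\lambda|y|^r|z|^q .
\]
Then (M) is equivalent to $L^1$ solvability for all data if and only if
\begin{equation}\label{pqr}
q(p+1)<2(p-r),
\end{equation}
and otherwise (M) is not sufficient. Indeed, \eqref{pqr} says that $w(y):=(1+|y|)^{p-2(p-r)/q}$ is a weight. If it holds, then $q<2$, and Young's inequality gives $|\lambda||y|^r|z|^q\le\frac12(1+|y|^p)+c\,w(y)|z|^2$. So Remark \ref{r:crit} applies. Conversely, (G1) with $x=y\ge1$ gives $|\lambda|y^r|z|^q\le cy^p+v(y)|z|^2$ for some weight $v$. Choosing $z$ so that the left side equals $2cy^p$ gives $v\ge c'w$ on $[1,\infty)$.
\end{ex}

\begin{ex}[Uniqueness for power nonlinearities]
Let $g=-|y|^{p-1}y+|z|^q$ with $p\ge1$ and $0<q<2p/(p+1)$. If $q\le1$, solutions are unique by Theorem \ref{t:un}, using Remark \ref{r:crit} for $q<1$ and Corollary \ref{c:dis}(a) for $q=1$. We show that for $q>1$ uniqueness fails, even without barriers.

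Let $W$ be the first coordinate of $B$ and $\zeta_t:=(T-t)^{-1}$. Fix an integer $n>2+2/(q-1)$ and solve
\[
\dd R=F\,\dd t-\zeta\,\dd W,\qquad F:=\frac{n-1}{2R}\zeta^2,\qquad R_0=\tfrac12 .
\]
This is an $n$-dimensional Bessel process run with the clock $\zeta_t-1/T$. It reaches $1$ at a time $\tau<T$, the variable $\zeta_\tau$ has all moments, and $\p(\inf R\le\eps)\le(2\eps)^{n-2}$. Define $H\ge0$ by $qH^{q-1}\zeta=F+2^p$ before $\tau$, and $H:=0$ afterwards. By H\"older's inequality, $\E\int_0^TH^2\dd t<\infty$.

Let $X$ be the Skorokhod reflection of $\int H\dd W$ in $[0,1]$. It\^o's formula for $(X-\frac12)^2$ shows that $X\in\Q$. Then $X$ is an $L^1$ solution for $\xi:=X_T$ and $\dd V:=-\dd C^X-g(X,Z^X)\dd t$. Let $S:=X+1-R_{\cdot\wedge\tau}$, which takes values in $[0,2]$ and equals $X$ after $\tau$. Before $\tau$,
\[
\dd R^S=\bigl(F+S^p-X^p-(H+\zeta)^q+H^q\bigr)\dd t\le\bigl(F+2^p-qH^{q-1}\zeta\bigr)\dd t=0 .
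\]
So $S$ is a subsolution, and Theorem \ref{t:ex} gives $\overline Y_0\ge X_0+\frac12$.
\end{ex}

\begin{ex}[Linear growth in $z$]
Let $g=-\psi(y)+|z|$ with $\psi(y):=y\ln^\lambda(e+|y|)$ and $\lambda\ge0$. If $\lambda>1$, Corollary \ref{c:dis}(b) applies with $\vartheta(u)=1+\psi(u/2)$, so all conclusions of \cite[Theorem 6.1]{Fan} hold. If $\lambda\le1$, the argument of Example \ref{e:pow} shows that (G1) would force $w\ge c/\psi$ on $[1,\infty)$, which is impossible. Hence (M) is not sufficient in that case.
\end{ex}

\begin{ex}[No monotonicity]
Let $\theta(\omega,t,y,z)$ be progressively measurable, continuous in $(y,z)$, and valued in $[1,3]$. Then $g=-\theta y^3$ satisfies (G1) and (G2), however fast $\theta$ oscillates. Theorems \ref{t:ex} and \ref{t:pen} apply to it.
\end{ex}

\begin{ex}[Penalization can miss the maximal solution]\label{e:pen}
Let $T=2$, $g=\sqrt{y^+}$, $\xi=-1$, $V=0$, $L_t=-|t-1|$, and $U=1$ or $U=+\infty$. The function equal to $(1-t)^2/4$ on $[0,1]$ and to $1-t$ on $[1,2]$ is a solution, so $\overline Y_0\ge1/4$. Let $Y$ solve $P(n,m)$ with $n$ finite, and put $u(t):=-e^{-n(2-t)}$. For $y>u(t)$ we have $g(y)+n(y-L_t)^-\le-u'(t)+c_n(y-u(t))$. Lemma \ref{l:T} gives $(Y-u)^+=0$, so $Y_0<0$.
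\end{ex}

\begin{rmk}
We close by comparing the results with \cite{Fan} and stating their limits.
\begin{itemize}
\item[1)] By Remark \ref{r:crit}, Section \ref{s4} contains Theorem 6.1 of \cite{Fan} and the existence statements of Theorems 6.3 and 6.4 there. For the scheme $P(n,n)$, that paper proves $K^n-A^n\to K-A$ in $\s^\beta$, $\beta<1$. Theorem \ref{t:pen} gives $K^n\to K$ and $A^n\to A$ in $\s^1$, also when the barriers touch.
\item[2)] Theorem \ref{t:pen}(iii) answers positively the last question in item 6) of \cite[Remark 7.4]{Fan}: some solution is always a limit of solutions of BSDEs. Example \ref{e:pen} shows that the remaining questions in items 5) and 6) have a negative answer if the approximating equations are the penalized ones.
\item[3)] Theorem \ref{t:conv} concerns hypotheses imposed pointwise in $(\omega,t)$. It does not assert that (G1) is necessary for one particular random or time-dependent generator. Assumption (G3) is only claimed to be sufficient for uniqueness.
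\end{itemize}
\end{rmk}

\end{document}
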